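\documentclass[10pt,letterpaper]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cplx}{\mathbb{C}}
\newcommand{\ratl}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\aff}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\struct}{\mathcal{O}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\tpi}{2\pi\sqrt{-1}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\ev}{ev}

\title[The product formula by Laplace's method]{The Product Formula for
Rank One Connections by Laplace's Method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bremer showed that the period determinant of a rank one meromorphic
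connection on $\proj^1$ is a product of local $\varepsilon$-factors defined
by Gauss sums. We give a short proof whose global part uses only integrals in
one variable. When the exponential part of the connection is multiplied by a
parameter $s$, one integration by parts shows that the determinant has the
form $Ce^{\lambda s}s^{\mu}$. It therefore equals its leading asymptotic
term, which the residue theorem identifies with the product of the Gauss
sums. The resulting isomorphism is canonical, and its de Rham component is
explicit.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Tate's local constant of a ramified character $\chi$ is a Gauss sum: one
integrates $\chi^{-1}$ against an additive character over the elements of a
suitable valuation. On a curve over a finite field, the product of these
constants computes the determinant of Frobenius on cohomology. Deligne proved
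this geometrically in rank one, using symmetric powers of the curve and a
generalized Jacobian (see the appendix to \cite{BE2}). Laumon \cite{Lau}
proved it in all ranks by a stationary phase argument, suggested by Witten's
deformation of the de Rham complex.

\subsection{De Rham $\varepsilon$-Factors}
Over a subfield of $\cplx$, the period isomorphism takes the place of
Frobenius, and in 1984 Deligne asked for a local factorization of its
determinant. The regular singular case is treated in \cite{Var,And,ST}, among
other places. For irregular connections, de Rham $\varepsilon$-lines are
constructed in \cite{BBE}. Beilinson \cite{Be} proves a product formula in
all ranks and genera, using the ergodicity of the mapping class group action
on unitary local systems. He also describes an unpublished approach of Bloch,
Deligne and Esnault by Fourier transform.

On $\proj^1$ and in rank one, Terasoma \cite{Ter} computed determinants of
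confluent hypergeometric integrals. For the exponential of a polynomial, Bloch
and Esnault \cite[\S5]{BE1} computed the determinant by stationary phase on a
generalized Jacobian, and Biswas and P\'erez-Marco \cite{BP} by deforming the
polynomial to a monomial. Bremer \cite{Br} defined the local factors as Gauss
sums and proved the product formula for them by Deligne's method. His proof
needs symmetric powers, class field theory for the generalized Picard group,
and a Thom--Sebastiani theorem for rapid decay cohomology. The proof below
needs none of these.

\subsection{Results}
Let $k,M\subset\cplx$ be fields, let $D\subset\proj^1(k)$ be finite, and put
$V=\proj^1\setminus D$. Let $L$ be a line bundle with connection on $V$, and
let $\bL$ be an $M$-structure on its horizontal sections. Let $\nu\ne0$ be a
rational one form with $k$-rational zeros and poles, and put
$c_x=\ord_x\nu$. Put $a_x=0$ for $x\in V$. For $x\in D$, let $a_x-1$ be the
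irregularity of $L$ at $x$.

The determinant $\varepsilon_c(V;L,\bL)$ of compactly supported cohomology is
a pair of graded lines, over $k$ and over $M$, identified over $\cplx$. Local
class field theory attaches a character sheaf to $(L,\bL)$ at each point $x$.
Let $\tau_x$ be the Gauss sum of its dual with respect to $\nu$, placed in
degree $0$, and put
\[
\varepsilon_x=(\tpi)^{c_x}\otimes\tau_x[-a_x-c_x].
\]
These objects are defined in Sections \ref{sec:RH}--\ref{sec:gauss}. The
following is the main theorem of \cite{Br}.\footnote{Duals and powers of
$\tpi$ are not normalized uniformly in \cite{Br}. We follow the proof of the
product formula there: the Gauss sums are those of the dual character sheaves,
and $(\tpi)$ is the pair $H^2(\proj^1)$. The integrand $t^\alpha e^{-t}$ and
the trivial connection force these two readings. The values listed in
\cite[Theorem 1.1]{Br} are the reciprocals of the periods used here.}

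\begin{theorem}[Product Formula]\label{main}
There is a canonical isomorphism of pairs of graded lines
\[
\varepsilon_c(V;L,\bL)\cong(\tpi)\otimes\bigotimes_{x\in\proj^1}\varepsilon_x .
\]
\end{theorem}

Here canonical means that the isomorphism depends only on $(L,\bL)$, on
$\nu$, and on the order in which the factors are written.

The periods of $L$ are integrals $\int Ae^{-f}\eta$, where $f$ and $\eta$ are
rational and $A$ is a product of powers of linear functions. We replace $f$
by $sf$ and show that the determinant is $Ce^{\lambda s}s^\mu$, without
computing the constants (Lemma \ref{scaling}). Laplace's method is then
exact. For $\nu=df$ it produces the Gauss sums at the critical points of $f$
and at the regular singular points. The remaining factor is the square root
of a Gram determinant, and the residue theorem turns it into the Gauss sums
at the poles of $f$ (Lemma \ref{morse}). The other nontrivial cases follow by
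letting $s\to0$ or by perturbing $f$.

The tools are classical. Localizing a determinant by a large parameter is the
idea of Witten and Laumon, and Deligne proposed using the Morse theory of $f$
for exact $\nu$ (see \cite[0.4]{Be}). For thimbles and the differential
equation in $s$, see Pham \cite{Ph}. That the Gauss--Manin determinant is
concentrated at the zeros of the connection form was observed in \cite{BE2}.
The formula in Lemma \ref{tame} is Varchenko's \cite{Var}; see also
\cite{MTV}. The contribution of this paper is to combine these ideas into a
one-variable proof of Theorem \ref{main}.

\section{Riemann--Hilbert Correspondence}\label{sec:RH}

\subsection{Betti structures}
Call $x\in D$ \emph{tame} if $a_x=1$ and \emph{wild} otherwise. Let $T$ and
$W$ be the sets of tame and wild points, and put $\bD=\sum a_x(x)$ and
$n=\deg\bD-2$. Choose a basis $e$ of $L$ on $V$, and write
$\nabla e=\omega e$ and $\alpha_x=\Res_x\omega$. Pairing $e$ with a nonzero
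section of the dual local system $\bL^\vee$ gives a multivalued function
$\Phi$ with $d\log\Phi=\omega$. Its branches span $\bL^\vee$, so the
monodromies $e^{\tpi\alpha_x}$ lie in $M$. We describe other rank one
connections with Betti structure in the same way, by their \emph{integrand}.

Take a coordinate $t$ with $\infty\in D$, if $D\neq\emptyset$. By partial
fractions,
\[
\Phi=Ae^{-f},\qquad A=\prod_{p\in D\setminus\{\infty\}}(t-p)^{\alpha_p},
\]
where $f\in\cplx(t)$ has a pole of order $a_x-1$ at each wild point $x$ and
no other poles.

Call $e$ \emph{admissible} if $\alpha_x\notin\{0,-1,-2,\dots\}$ for all
$x\in T$. If $L$ is not the trivial connection, we choose $t$ so that
$\infty\in W$ when $W\neq\emptyset$, and $\alpha_\infty\notin\Z$ otherwise.
Multiplying $e$ by a high power of $\prod(t-p)$ then makes it admissible.

\subsection{Rapid Decay Homology}
By a \emph{cycle} we mean a locally finite $1$-cycle on $V(\cplx)$ with
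coefficients in $\bL^\vee$, each end of which runs into a point of $D$. At a
wild point it must do so in a direction where the leading term of $f$ has
positive real part. For $\eta\in H^0(\proj^1,\Omega^1(\bD))$, the integral
$\int_\gamma\Phi\eta$ converges if $\re\alpha_x>0$ at the tame ends of
$\gamma$. For other admissible exponents it is defined by analytic
continuation. The comparison theorem takes the following form.

\begin{theorem}[{\cite[IV.3]{Mal}, \cite{BE3}, \cite{FSY}}]\label{comparison}
Suppose $D\ne\emptyset$ and $e$ is admissible. The compactly supported de
Rham cohomology of $L$ lies in degree one, where it is the $n$-dimensional
space
\[
H=H^0(\proj^1,\Omega^1(\bD))/k\omega .
\]
The Betti cohomology is dual to the $M$-space of cycles modulo boundaries.
The comparison isomorphism is given by the pairing $\int_\gamma\Phi\eta$,
which is perfect over $\cplx$.
\end{theorem}

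The description of $H$ holds because
$d+\omega:\struct\to\Omega^1(\bD)$ is bijective on the completed stalks at
$D$, so that this complex computes cohomology with compact support.

The definition of a Gauss sum uses the comparison theorem on a smooth affine
variety $J$ \cite{Sa,Hi,FSY}. For an integrand $Ae^{\varphi}$, with $\varphi$
regular and $d\log A$ regular singular, it identifies de Rham and Betti
cohomology, compatibly with the map $R\Gamma_c\to R\Gamma$. On $R\Gamma$ it
is given by integrating algebraic forms over cycles on which $e^\varphi$
decays rapidly.

\subsection{Determinant Lines}
A \emph{pair of lines} consists of a $k$-line and an $M$-line of the same
degree, with an isomorphism between their complexifications. Pairing a de
Rham basis vector with a basis vector of the dual Betti line gives a
\emph{period}. We write $(\xi)$ for the pair in degree $0$ with period $\xi$.
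An isomorphism $\Theta$ of de Rham lines of equal degree is an isomorphism of
pairs exactly when the periods of $\eta$ and $\Theta(\eta)$ agree modulo
$M^\times$. The global factor is
\[
\varepsilon_c(V;L,\bL)=\det H^1_c\otimes(\det H^0_c\otimes\det H^2_c)^{-1},
\]
a pair of lines of degree $n$.

\section{Character Sheaves on $F^\times$}

Let $F_x$ be the field of Laurent series at $x$, with parameter $z$ and unit
groups $U=U^0\supset U^1\supset\cdots$. Write $u\in F_x^\times$ as
$u=u_0z^ve^{y}$, where $y=y_1z+y_2z^2+\cdots$. Let $f_-$ be the polar part of
$f$ in $z$, and define $b=b_x$ by $\Phi=bz^{\alpha_x}e^{-f_-}(1+O(z))$. Put
\begin{equation}\label{chi}
\chi_x(u)=b^{-v}\,\bigl((-1)^vu_0\bigr)^{\alpha_x}
\exp\bigl(-\Res_x(y\,df)\bigr).
\end{equation}
This is a multivalued character of $F_x^\times/U^{a_x}$, a form of the tame
symbol of $\Phi$ and $u$ (compare \cite{De}). It is therefore the integrand
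of a character sheaf. Substituting $u=z/(z-\zeta)$ gives
\[
\chi_x\bigl(z/(z-\zeta)\bigr)=b^{-1}\zeta^{-\alpha_x}e^{f_-(\zeta)},
\]
which is $\Phi(\zeta)^{-1}$ up to a convergent unit of $k[[\zeta]]$. The
character sheaf of local class field theory is defined in \cite{Br} by
requiring its pullback under $\zeta\mapsto z/(z-\zeta)$ to be the
localization of $(L,\bL)$. So $\chi_x$ describes its dual.

Let
$\{h,u\}_x=(-1)^{\ord h\,\ord u}\,(u^{\ord h}/h^{\ord u})(x)$
be the ordinary tame symbol. Replacing $e$ by $he$ multiplies $\chi_x$ by
$\{h,\cdot\}_x$, which is a change of basis in the same character sheaf.

\begin{lemma}[Reciprocity]\label{reciprocity}
For every rational function $g\ne0$, we have $\prod_x\chi_x(g)\in M^\times$.
\end{lemma}

\begin{proof}
Formula \eqref{chi} is multiplicative in $\Phi$. Applying it to each factor of
$\Phi=Ae^{-f}$ gives, up to the choice of branches,
\[
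\chi_x(u)=\exp\bigl(\Res_x(f\,du/u)\bigr)\prod_p\{t-p,u\}_x^{\alpha_p}.
\]
(In particular $\chi_x$ does not depend on $z$.) By the residue theorem and
Weil reciprocity, $\prod_x\chi_x(g)$ is a product of integer powers of the
$e^{\tpi\alpha_p}$.
\end{proof}

\section{Gauss Sums on $F$}\label{sec:gauss}

\subsection{Gauss Sums}
Let $J_x$ be the component of $F_x^\times/U^{a_x}$ on which
$\ord u=-a_x-c_x$. The Gauss sum is the pair
\[
\tau_x=R\Gamma_c\bigl(J_x;\ \chi_x(u)\,e^{\Res_x(u\nu)}\bigr).
\]
Let $E_x=\Omega^1(\bD)_x/\Omega^1_x$ be the space of polar parts at $x$. The
residue pairing makes $E_x$ dual to the Lie algebra of $U/U^{a_x}$, so $E_x$
is the space of invariant one forms on $J_x$. Explicitly, $dz/z$ corresponds
to $du_0/u_0$, and $dz/z^{j+1}$ to $dy_j$. For an invariant volume form
$\theta\in\det E_x$ and a cycle $\sigma_x$, put
\[
G_x(\nu,\theta)=\int_{\sigma_x}\chi_x(u)\,e^{\Res_x(u\nu)}\,\theta .
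\]
Multiplication by $g\in F_x^\times$ carries the Gauss sum for $g\nu$ to the
one for $\nu$. For corresponding cycles,
\begin{equation}\label{translate}
G_x(g\nu,\theta)=\chi_x(g)^{-1}G_x(\nu,\theta).
\end{equation}
At a wild point, define a symmetric bilinear form on $E_x$ by
\[
B_x(\xi,\xi')=-\Res_x(\xi\xi'/df).
\]
The next result is a version of \cite[Theorem 1.1]{Br}. We prove it directly.

\begin{proposition}\label{gauss}
Let $e$ be admissible. Each $\tau_x$ is a pair of lines whose de Rham line is
$\det E_x$. For suitable generators $\sigma_x$, the periods are as follows.
\begin{enumerate}
\item If $x\in V$, then $G_x(\nu,1)=\Phi(x)^{c_x}$.
\item If $x$ is tame, then $G_x(dz,dz/z)=b\,\Gamma(\alpha_x)$. If moreover
$\alpha_x\notin\Z$, then
\[
G_x(-dz/z^2,dz/z)=\frac{\tpi}{b\,\Gamma(1-\alpha_x)}.
\]
\item If $x$ is wild and $\theta=\xi_1\wedge\dots\wedge\xi_{a_x}\ne0$, then
$G_x(df,\theta)$ does not depend on $A$, and
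\[
G_x(df,\theta)^2=(2\pi)^{a_x}\det\bigl(B_x(\xi_i,\xi_j)\bigr)\ne0 .
\]
\end{enumerate}
\end{proposition}

\subsection{Proof of Proposition \ref{gauss}}
By \eqref{translate}, it is enough to prove the first assertion for one form
$\nu$ at each point. In case (1), $J_x$ is a point. In case (2), $J_x=\Gm$,
and $\tau_x$ is a line by Theorem \ref{comparison}. The two values are
Euler's and Hankel's integrals
\[
b\int_0^{-\infty}(-u_0)^{\alpha_x}e^{u_0}\frac{du_0}{u_0},
\qquad
b^{-1}\int_{+\infty}^{(0+)}(-u_0)^{\alpha_x}e^{-u_0}\frac{du_0}{u_0}.
\]

In case (3), write $a=a_x=m+1$ and $df=-(\delta+O(z))\,dz/z^{a}$. We may take
$\theta=dz/z\wedge\dots\wedge dz/z^a$. In this basis $B_x$ is antitriangular
with antidiagonal entries $\delta^{-1}$, so its determinant is
$(-1)^{a(a-1)/2}\delta^{-a}$.

For $\nu=df$ we have $J_x=U/U^a$. Put
\[
Y=\Res_x(e^y\,df),\qquad
w=y\sqrt{2(e^y-1-y)/y^2}=w_1z+w_2z^2+\cdots .
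\]
Each $w_j-y_j$ is a polynomial in $y_1,\dots,y_{j-1}$, and $Y+\delta y_m$ is
a polynomial in $y_1,\dots,y_{m-1}$. Hence $(u_0,Y,w_1,\dots,w_{m-1})$
identifies $J_x$ with $\Gm\times\aff^1\times\aff^{m-1}$. Since
$\Res_x df=0$ and $e^y-1-y=w^2/2$, the form to be integrated is
\[
\pm\,\delta^{-1}\,u_0^{\alpha_x}e^{(u_0-1)Y}\,\frac{du_0}{u_0}\wedge dY
\wedge e^{-q(w)/2}\,dw_1\wedge\dots\wedge dw_{m-1},
\]
where $q(w)=-\Res_x(w^2df)$. The quadratic form $q$ in $w_1,\dots,w_{m-1}$ is
antitriangular, and $\det q=(-1)^{(m-1)(m-2)/2}\delta^{m-1}$.

The direct images of $e^{(u_0-1)Y}$ along the $Y$-line, with and without
compact support, agree and equal the delta module at $u_0=1$. This is the
Fourier transform of the trivial connection \cite[Appendice 2]{Mal}. After
diagonalizing $q$, the other factor is a product of Gaussians in one
variable. Each has one-dimensional cohomology, with or without support, its
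only singularity being irregular. So the de Rham map
$R\Gamma_c(J_x)\to R\Gamma(J_x)$ is an isomorphism of lines. By comparison,
the same holds on the Betti side.

In the $(u_0,Y)$-plane, take the half-cylinder
\[
u_0=1+\tfrac12e^{\sqrt{-1}\vartheta},\qquad
Y=-Re^{-\sqrt{-1}\vartheta}\qquad(R\ge0),
\]
closed off by the disc $|u_0-1|\le\frac12$, $Y=0$. Use the principal branch
of $u_0^{\alpha_x}$. The disc contributes nothing, and integrating in $Y$
leaves
\[
\pm\oint u_0^{\alpha_x-1}\frac{du_0}{u_0-1}=\pm\tpi .
\]
Let $\sigma_x$ be the product of this cycle with a real form of $\cplx^{m-1}$
on which $q$ is positive definite. It has rapid decay, and the integral over
it does not involve $\alpha_x$. We get
\[
G_x(df,\theta)^2=\delta^{-2}(\tpi)^2\,\frac{(2\pi)^{m-1}}{\det q}
=(-1)^{a(a-1)/2}\,(2\pi/\delta)^a .
\]
In every case the period is nonzero, so $\theta$ and $\sigma_x$ are
generators. \qed

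\section{Product Formula}

\subsection{Period Determinants}
Until Section \ref{sec:proof}, $L$ is nontrivial and $e$ is admissible. Put
$E=\bigoplus_{x\in D}E_x$. The residue theorem gives an exact sequence
\[
0\to H^0(\proj^1,\Omega^1(\bD))\to E\xrightarrow{\ \sum\Res_x\ }k\to0 .
\]
Choose $\eta_0\in E_\infty$ with residue $1$, and define an isomorphism
\begin{equation}\label{Theta}
\Theta:\det H\to\det E=\bigotimes_x\det E_x,\qquad
\eta_1\wedge\dots\wedge\eta_n\mapsto
\omega\wedge\eta_1\wedge\dots\wedge\eta_n\wedge\eta_0 .
\end{equation}
Any other element of $E$ of total residue $1$ gives the same map. Fix a basis
$\eta_1,\dots,\eta_n$ of $H$, and write its image as $\bigotimes\theta_x$.
For cycles $\gamma_1,\dots,\gamma_n$, put
\[
\Pi=\det\Bigl(\int_{\gamma_i}\Phi\,\eta_j\Bigr),\qquad
G=\prod_xG_x(\nu,\theta_x),\qquad \rho=\tpi\;\Pi/G .
\]
Since $\sum c_x=-2$, the right side of Theorem \ref{main} has degree $n$ and
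period $G/(\tpi)$. So $\Theta$ is an isomorphism of pairs if and only if
\begin{equation}\label{goal}
\rho\in M^\times\quad\text{for some cycles }\gamma_1,\dots,\gamma_n .
\end{equation}
Indeed, cycles with $\Pi\ne0$ automatically form a basis of homology.

We make three reductions.
\begin{itemize}
\item The number $\rho$ does not depend on the basis $\eta_j$, so we may take
$k=\cplx$.
\item By \eqref{translate} and Lemma \ref{reciprocity}, condition
\eqref{goal} does not depend on $\nu$.
\item All the Betti structures are defined over the field generated by the
monodromies, so we may assume that $M$ is countable.
\end{itemize}

Lemmas \ref{morse} and \ref{tame} below are identities between holomorphic
functions of the admissible exponents $\alpha_p$,
$p\in T\setminus\{\infty\}$. In Sections \ref{sec:phase} and \ref{sec:tame}
we therefore assume $\re\alpha_p>0$ at these points.

\subsection{Stationary Phase}\label{sec:phase}
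Suppose that $\infty$ is wild. Then
$H_0=H^0(\proj^1,\Omega^1(\bD-(\infty)))$ is a complement to $\omega$, and we
take the $\eta_j$ in $H_0$. For $s>0$, put
\[
\Pi(s)=\det\Bigl(\int_{\gamma_i}Ae^{-sf}\eta_j\Bigr).
\]

\begin{lemma}\label{scaling}
There are constants $C,\lambda,\mu$ such that $\Pi(s)=Ce^{\lambda s}s^\mu$.
\end{lemma}

\begin{proof}
Let $\eta\in H_0$. The function $f\eta/df$ has a pole of order at most
$a_x-1$ at each finite wild point $x$, and of order at most $a_\infty-2$ at
$\infty$. Let $h$ be the rational function with poles only in $W$ such that
$f\eta/df-h$ is regular on $W$ and vanishes at $\infty$. Counting orders of
poles shows that
\[
\eta'=f\eta-h\,df\qquad\text{and}\qquad\eta''=dh+h\,dA/A
\]
lie in $H_0$. They depend linearly on $\eta$ and do not involve $s$. The
function $hAe^{-sf}$ vanishes at the ends of every cycle $\gamma$, and its
differential is $Ae^{-sf}(\eta''-sh\,df)$. Hence
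\[
\frac{d}{ds}\int_\gamma Ae^{-sf}\eta
=-\int_\gamma Ae^{-sf}\bigl(\eta'+s^{-1}\eta''\bigr).
\]
By Liouville's formula, $d\Pi/ds=(\lambda+\mu/s)\Pi$, where $-\lambda$ and
$-\mu$ are the traces of $\eta\mapsto\eta'$ and $\eta\mapsto\eta''$.
\end{proof}

Let $Z$ be the set of zeros of $df$. Call $f$ \emph{generic} if these zeros
are simple and $Z\cap T=\emptyset$. Then $Z$ has $r=\sum_{x\in W}a_x-2$
points, and $Z\cup T$ has $n$ points.

For $p\in Z\cup T$, take the half-line $f(p)+[0,\infty)$, indented slightly
to avoid the other points of $f(Z\cup T)$, and lift it through $f$ starting
at $p$. If $p\in T$, there is one lift $\gamma_p$. If $p\in Z$, there are
two, and we let $\gamma_p$ be their difference. The lifts end at poles of
$f$. With a branch of $\Phi$, each \emph{thimble} $\gamma_p$ is a cycle.

\begin{lemma}\label{morse}
Let $f$ be generic and $\nu=df$. For the thimbles, $\rho=\pm1$, and the sign
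does not depend on $A$.
\end{lemma}

\begin{proof}
At $p\in T$, use the parameter $z=f-f(p)$, and put
\[
\ev_p\eta=\Res_p\eta,\qquad \beta_p=\alpha_p,\qquad
K_p=b_p\Gamma(\alpha_p),
\]
with $b_p$ computed from the branch of $\Phi$ on $\gamma_p$. At $p\in Z$, use
the parameter $z$ with $f=f(p)+z^2/2$ that increases along $\gamma_p$, and
put
\[
\ev_p\eta=(\eta/dz)(p),\qquad \beta_p=\tfrac12,\qquad
K_p=\sqrt{2\pi}\,\Phi(p).
\]
On $\gamma_p$, the function $\re f$ has its minimum only at $p$. So Laplace's
method gives, as $s\to+\infty$,
\[
\int_{\gamma_p}Ae^{-sf}\eta
=e^{-(s-1)f(p)}s^{-\beta_p}\bigl(K_p\ev_p\eta+o(1)\bigr).
\]
We check below that $\Delta=\det(\ev_p\eta_j)$ is nonzero. A function
$Ce^{\lambda s}s^\mu$ with a finite nonzero limit at $+\infty$ is constant,
so Lemma \ref{scaling} gives the exact formula
\begin{equation}\label{exact}
\Pi(s)=\Delta\prod_{p\in Z\cup T}e^{-(s-1)f(p)}s^{-\beta_p}K_p .
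\end{equation}

To compute $\Delta$, choose the basis of $H_0$ to consist of forms
$\eta_1,\dots,\eta_r$ that are regular on $T$, followed by the forms
$dt/(t-p)$ for $p\in T$. The matrix is then block triangular, and
$\Delta=\pm\det(\ev_p\eta_j)_{p\in Z,\,j\le r}$. Since $\omega+df=dA/A$ lies
in $H_0$, we may replace $\omega$ by $-df$ in \eqref{Theta}. We can therefore
take $\theta_p=dz/z$ for $p\in T$, and
\[
\bigotimes_{x\in W}\theta_x=\pm\,df\wedge\eta_1\wedge\dots\wedge\eta_r
\wedge\eta_0\in\det\bigoplus_{x\in W}E_x .
\]
Let $B=\bigoplus_{x\in W}B_x$, a nondegenerate form. For $1\le i,j\le r$, the
residue theorem gives
\begin{gather*}
B(df,df)=B(df,\eta_j)=0,\qquad B(df,\eta_0)=-1,\\
B(\eta_i,\eta_j)=\sum_{p\in Z}\Res_p\frac{\eta_i\eta_j}{df}
=\sum_{p\in Z}\ev_p\eta_i\,\ev_p\eta_j .
\end{gather*}
So the Gram determinant of $df,\eta_1,\dots,\eta_r,\eta_0$ is $-\Delta^2$,
and in particular $\Delta\ne0$. Proposition \ref{gauss} now gives
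\[
\prod_{x\in W}G_x=\pm\tpi\,(2\pi)^{r/2}\Delta,\qquad
\prod_{x\notin W}G_x=(2\pi)^{-r/2}\prod_{p\in Z\cup T}K_p ,
\]
where the first equation does not involve $A$. Multiplying them and using
\eqref{exact} at $s=1$, we find $G=\pm\tpi\,\Pi$.
\end{proof}

\subsection{The Tame Case}\label{sec:tame}
Suppose that $W=\emptyset$, so that $D=\{x_0,\dots,x_n,\infty\}$ and
$\beta=-\alpha_\infty=\sum\alpha_{x_i}$ is not an integer. Multiplying $\Phi$
by a constant $C$ multiplies both $\Pi$ and $G$ by $C^n$. So we may rotate
$t$ until the $x_i$ have distinct imaginary parts, and assume $\Phi=A$. Cut
the plane along the half-lines $x_i+(-\infty,0]$ and use the principal branch
of $A$. For $1\le i\le n$, let $\gamma_i$ run from $x_i$ to $x_0$ in the cut
plane.

\begin{lemma}\label{tame}
For these cycles and $\nu=dt$, we have $\rho=\pm1$, and the sign does not
depend on $A$.
\end{lemma}

\begin{proof}
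Since $\beta\ne0$, we may take $\eta_1,\dots,\eta_n$ regular at $\infty$. Put
$\eta_{n+1}=\omega$. For the integrand $Ae^{-t}$, the function $t$ is
generic, the thimbles are the rays $R_i=x_i+[0,\infty)$, and
$\eta_1,\dots,\eta_{n+1}$ is a basis of $H_0$. Formula \eqref{exact} reads
\[
s^{\beta}\det\Bigl(\int_{R_i}Ae^{-st}\eta_j\Bigr)=e^{-s\sum x_i}K,\qquad
K=\det(\Res_{x_i}\eta_j)\prod_{i=0}^nb_{x_i}\Gamma(\alpha_{x_i}),
\]
where the $b_{x_i}$ are those of $A$.

Subtract row $0$ from the other rows. By Cauchy's theorem, this replaces
$R_i$ by the bounded path $\gamma_i$. Absorb $s^\beta$ into row $0$, and let
$s\to0^+$. At infinity, $A\eta_j=O(t^{\beta-2})\,dt$ for $j\le n$, while
$A\omega\sim\beta t^{\beta-1}dt$. As $\re\beta>0$, row $0$ tends to
$(0,\dots,0,\beta\Gamma(\beta))$. Hence $\Gamma(1+\beta)\,\Pi=\pm K$.

On the other side,
\[
\Theta(\eta_1\wedge\dots\wedge\eta_n)
=\pm\det(\Res_{x_i}\eta_j)\bigotimes_{x\in D}dz/z .
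\]
At $\infty$ we have $z=1/t$, $\nu=-dz/z^2$ and $b=1$. So Proposition
\ref{gauss}(2) gives $G=\pm\tpi\,K/\Gamma(1+\beta)$. All the signs come from
reordering rows or factors.
\end{proof}

\subsection{Proof of Product Formula}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{main}]
First let $L$ be nontrivial. Lemmas \ref{morse} and \ref{tame} prove
\eqref{goal}, except when $\infty$ is wild and $f$ is not generic. In that
case, fix $\nu$, a basis of $H_0$ and a basis $\gamma_i$ of homology. Replace
$f$ by $f_\epsilon=f+\epsilon t$, with $\epsilon$ in a small disc about $0$.
The $\gamma_i$ remain cycles, and $\Pi$ is holomorphic in $\epsilon$. By
\eqref{translate} and Proposition \ref{gauss}, we can choose the $\sigma_x$
so that $G$ is holomorphic and nonzero. Thus $\rho(\epsilon)$ is holomorphic.

For all but finitely many $\epsilon$, the equation $f'=-\epsilon$ has only
simple roots and none in $T$, so $f_\epsilon$ is generic. The $\gamma_i$ are
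then $M$-linear combinations of thimbles, and $\rho(\epsilon)\in M$ by Lemma
\ref{morse}. A holomorphic function on a disc with countable image is
constant, so $\rho(0)\in M$. Theorem \ref{comparison} gives $\rho(0)\ne0$.
This proves \eqref{goal}, so $\Theta$ is an isomorphism of pairs.

Apart from the order of the factors, the only choice in the definition of
$\Theta$ is the admissible basis $e$. The isomorphism is determined by its
Betti component, that is, by the value of $\rho$ on fixed cycles. Replace $e$
by another admissible basis $he$. A constant $h$ multiplies both $\Pi$ and
$G$ by $h^n$, so we may assume that $h$ is a product of powers of the $t-p$.
This changes $A$ but not $f$. The $\sigma_x$ and the cycles of Lemmas
\ref{morse} and \ref{tame}, regarded as cycles with coefficients in the dual
local systems, are unchanged. So is the sign $\rho=\pm1$. Passing from $\nu$
to $g\nu$ multiplies $\rho$ by $\prod_x\chi_x(g)$, which is unchanged because
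$\prod_x\{h,g\}_x=1$. For nongeneric $f$, use $\rho(0)=\rho(\epsilon)$. Hence
$\Theta$ is canonical.

Finally, let $L$ be trivial. Then $(L,\bL)$ extends to a constant connection
on $\proj^1$, whose fibre is a pair of lines $\Lambda$. We have
$H^0(\proj^1)=\Lambda$ and $H^2(\proj^1)=(\tpi)\otimes\Lambda$. Degrees
aside, the excision sequence for $D\subset\proj^1$ gives
\[
\varepsilon_c(V;L,\bL)=(\tpi)^{-1}\otimes\Lambda^{|D|-2}.
\]
For $x\in V$, we have $\tau_x=\Lambda^{c_x}$. For $x\in D$, we have
$\tau_x=\Lambda^{c_x+1}\otimes H^1_c(\Gm;e^{u})$. The last factor is
canonically trivial, by excision of $0\in\aff^1$ and the vanishing of
$R\Gamma_c(\aff^1;e^u)$. So $\bigotimes_x\tau_x=\Lambda^{|D|-2}$, as
required.
\end{proof}

\end{document}
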